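\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[An elementary proof of connectivity]{An elementary proof of the connectivity
criterion for the Schur-Horn map on real Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Schur-Horn map sends a $k$-dimensional subspace of $\RR^n$ to the diagonal of the
orthogonal projection onto it. Mare proved that the pre-image of a vector $d$ in the range
of this map is connected if any $n-k$ entries of $d$ add up to at least $1$. We give a
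short proof which uses only calculus, linear algebra, and point-set topology. The same
argument shows that the corresponding space of real tight frames is connected.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $0<k<n$ be integers. We identify each $k$-dimensional subspace of $\RR^n$ with the
matrix of the orthogonal projection onto it. The Grassmannian then becomes the compact
connected manifold
$$\Gr_k(\RR^n)=\{P\in{\rm Mat}_{n\times n}(\RR)\mid P^t=P=P^2,\ \tr P=k\}.$$
Write $\mu(X)\in\RR^n$ for the diagonal of an $n\times n$ matrix $X$. The restriction
$\mu:\Gr_k(\RR^n)\to\RR^n$ is the Schur-Horn map. By \cite{Schur} and \cite{Ho}, its image
is the hypersimplex
$$\Delta_{n,k}=\{d\in[0,1]^n\mid d_1+\cdots+d_n=k\}.$$

On the complex Grassmannian the analogous map is a moment map, so all its levels are
connected, see \cite{At}. Over $\RR$ this fails, and one has to ask which levels are
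connected. Cahill, Mixon, and Strawn \cite{CMS} showed that the level of
$(\frac kn,\ldots,\frac kn)$ is connected if $2\le k\le n-2$. The purpose of this note is to
give an elementary proof of the following generalization, due to Mare
\cite[Thm.~1.1]{Ma2}.

\begin{thm}\label{main}
Let $d=(d_1,\ldots,d_n)\in\Delta_{n,k}$ satisfy
\begin{equation}\label{hyp}
\sum_{i\in I}d_i\ge 1\quad\text{for every } I\subset\{1,\ldots,n\}\text{ with } |I|=n-k.
\end{equation}
Then the level $\mu^{-1}(d)\subset\Gr_k(\RR^n)$ is connected.
\end{thm}

\begin{rem}
Equality is allowed in (\ref{hyp}), and $d$ may lie on the boundary of $\Delta_{n,k}$.
Neither situation will need separate treatment. The proof also shows that $\mu^{-1}(d)$ is
non-empty, so it does not depend on the Schur-Horn theorem.
\end{rem}

The proof in \cite{Ma2} follows Kirwan \cite{Ki} in viewing $\mu^{-1}(d)$ as the minimum
level of the function
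\begin{equation}\label{f}
f:\Gr_k(\RR^n)\to\RR,\qquad f(P)=\|\mu(P)-d\|^2.
\end{equation}
It takes Kirwan's stratification of the complex Grassmannian and transfers it to the real
locus by means of results of Baird and Heydari \cite{BH}. Strata of codimension $1$ are then
excluded, using the Morse-Bott theory of height functions and a dimension formula for
Schubert varieties. Later work in this direction also rests on the general theory of moment
maps. Mare \cite{Ma3} uses it to pass from levels of $\mu$ to spaces of frames. Caine,
Needham, and Shonkwiler \cite{CNS} (for rational $d$) and Ballas, Karabatman, Needham, and
Shonkwiler \cite{BKNS} (for $d_1=\cdots=d_n$) construct deformation retractions from
gradient flows and geometric invariant theory.

We keep the function $f$, but use no stratification, gradient flow, or complexification.
The point is that one does not need to know what the critical set of $f$ looks like. It is
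enough to find two negative directions of the Hessian at each critical point outside
$\mu^{-1}(d)$. This is a version of the mountain pass principle, which we prove in
Sect.~\ref{sec:min}. The two directions are found in Sect.~\ref{sec:proof}, by separating the
coordinates where $\mu(P)$ exceeds $d$ from the others and taking two traces. These two
sections contain the entire proof. Sect.~\ref{sec:ex} illustrates it, and in
Sect.~\ref{sec:frames} we recover the theorem on frames from \cite{Ma3}.

\section{Minimum levels of smooth functions}\label{sec:min}

The {\it index} of a critical point of a smooth function is the largest dimension of a
subspace of the tangent space on which the Hessian is negative definite. The Hessian is
allowed to be degenerate.

\begin{prop}\label{pass}
Let $M$ be a compact connected manifold without boundary and $f:M\to[0,\infty)$ a smooth
function. Assume that every critical point $x$ with $f(x)>0$ has index at least $2$. Then
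$f^{-1}(0)$ is non-empty and connected.
\end{prop}

We begin with a local statement, under the same assumptions.

\begin{lem}\label{local}
If $f(x)=c>0$, then $x$ lies in the closure of $\{f<c\}$ and has a neighbourhood $N$ such
that $N\cap\{f<c\}$ is connected.
\end{lem}

\begin{proof}
If $x$ is a regular point, use $f-c$ as a local coordinate and let $N$ be a coordinate ball
centered at $x$.

If $x$ is critical, choose coordinates $(y,z)\in\RR^2\times\RR^{\dim M-2}$ centered at $x$ such
that the $2\times2$ matrix $(\partial^2f/\partial y_i\partial y_j)$ is negative definite at
the origin. It remains so on $N=D\times B$, where $D$ is a small closed disk and $B$ a small
ball, both centered at $0$. Thus $f(\cdot,z)$ is strictly concave on $D$ for each $z\in B$.
Since $0$ is a critical point of $f(\cdot,0)$, we have $f(y,0)<c$ for all $y\in D\setminus\{0\}$.
This gives the first assertion. It also allows us to shrink $B$ so that $f<c$ on the
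connected set $\partial D\times B$.

Now take $(y,z)\in N$ with $f(y,z)<c$ and draw a chord of $D$ through $y$. By concavity,
the points of the chord where $f(\cdot,z)\ge c$ form an interval, possibly empty. This
interval does not contain $y$, so it misses one of the two segments from $y$ to the ends of
the chord. Hence every point of $N\cap\{f<c\}$ is joined to $\partial D\times B$ within
$N\cap\{f<c\}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pass}]
By the lemma, the minimum of $f$ cannot be positive, so $f^{-1}(0)$ is non-empty. Fix
$p,q\in f^{-1}(0)$. For $s\ge0$, let $K_s$ be the connected component of $p$ in
$\{f\le s\}$. These compact sets increase with $s$ and are equal to $M$ for large $s$. Put
$$c=\inf\{s\ge0\mid q\in K_s\}.$$
The set $\bigcap_{s>c}K_s$ is connected, being a nested intersection of compact connected
sets. It contains $p$ and $q$ and lies in $\{f\le c\}$. Thus $q\in K_c$, and it suffices to
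show that $c=0$.

Suppose that $c>0$, and let $\Omega$ be the component of $p$ in the open set $\{f<c\}$.
Then $\Omega$ is open and path connected, and $\overline\Omega\cap\{f<c\}=\Omega$. We claim
that $\overline\Omega$ is open in $\{f\le c\}$. Indeed, if
$x\in\overline\Omega\setminus\Omega$, then $f(x)=c$, and we can take $N$ as in the lemma.
The connected set $N\cap\{f<c\}$ meets $\Omega$, so it is contained in $\Omega$. By the first
assertion of the lemma, all points of $\{f\le c\}$ in the interior of $N$ therefore belong
to $\overline\Omega$. This proves the claim.

Being open and closed in $\{f\le c\}$, the set $\overline\Omega$ contains $K_c$. Hence
$q\in\overline\Omega\cap\{f<c\}=\Omega$. Join $p$ to $q$ by a path in $\Omega$, and let $s$ be
the maximum of $f$ along it. Then $s<c$ and $q\in K_s$, contrary to the definition of $c$.
\end{proof}

\begin{rem}
The principle behind Prop.~\ref{pass} is classical. Milnor \cite[\S22]{Mi} proves a version
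for all homotopy groups, assuming that the minimum level is a manifold. The idea of
studying a mountain pass through the local connectivity of $\{f<c\}$, and of bounding its
index by $1$, appears in the work of Hofer \cite{Hof}.
\end{rem}

\section{Proof of the main result}\label{sec:proof}

From now on $f$ is the function (\ref{f}). For $I\subset\{1,\ldots,n\}$, we write $\RR^I$ for
the span of the standard basis vectors $e_i$, $i\in I$.

\begin{prop}\label{index}
If $d\in\Delta_{n,k}$ satisfies (\ref{hyp}), then every critical point $P$ of $f$ with
$f(P)>0$ has index at least $2$.
\end{prop}

\begin{proof}
Let $V$ be the image of $P$, and set
$$a=\mu(P)-d,\qquad D_a={\rm Diag}(a_1,\ldots,a_n),$$
$$I=\{i\mid a_i>0\},\qquad J=\{j\mid a_j\le0\}.$$
Given unit vectors $u\in V$ and $w\in V^\perp$, replace $u$ by $u\cos\theta+w\sin\theta$ and
keep its orthogonal complement in $V$ fixed. This gives the following curve in
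$\Gr_k(\RR^n)$, whose velocity at $\theta=0$ is $uw^t+wu^t$:
\begin{equation}\label{curve}
P_\theta=P+\sin\theta\cos\theta\,(uw^t+wu^t)+\sin^2\theta\,(ww^t-uu^t).
\end{equation}

{\it Step 1. The matrix $P$ is block diagonal.} Since $P$ is critical,
$$0=\frac{d}{d\theta}\Big|_{\theta=0}f(P_\theta)
=2\langle a,\mu(uw^t+wu^t)\rangle=4\langle D_au,w\rangle$$
for all $u$ and $w$ as above. So $V$ is invariant under $D_a$, and is therefore spanned by
eigenvectors of $D_a$. Each of these lies in $\RR^I$ or in $\RR^J$. Thus $P=P_I\oplus P_J$,
where $P_I$ and $P_J$ are orthogonal projections in $\RR^I$ and $\RR^J$ respectively. Put
$$U={\rm im}\,P_I=V\cap\RR^I,\qquad W=\ker P_J=V^\perp\cap\RR^J.$$

{\it Step 2. Both $U$ and $W$ are non-zero, and one of them has dimension at least $2$.}
The vector $a$ is non-zero and its entries add up to $0$, so
$\delta:=\sum_{i\in I}a_i=-\sum_{j\in J}a_j$ is positive. Consequently
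\begin{align*}
\dim U&=\tr P_I=\sum_{i\in I}d_i+\delta>0,\\
\dim W&=|J|-\tr P_J=\sum_{j\in J}(1-d_j)+\delta>0.
\end{align*}
If both dimensions were equal to $1$, we would have $k=\tr P_I+\tr P_J=|J|$. Then
$|I|=n-k$ and $\sum_{i\in I}d_i=1-\delta<1$, contradicting (\ref{hyp}).

{\it Step 3. The negative directions.} Take unit vectors $u\in U$ and $w\in W$. Their
supports are disjoint, so the diagonal of $uw^t+wu^t$ is zero. By (\ref{curve}),
$\mu(P_\theta)-d=a+\sin^2\theta\,\mu(ww^t-uu^t)$, and hence
$$f(P_\theta)=f(P)+2\theta^2\Big(\sum_{j\in J}a_jw_j^2-\sum_{i\in I}a_iu_i^2\Big)+O(\theta^4).$$
The coefficient of $\theta^2$ is negative, by the definition of $I$ and $J$. So the Hessian
of $f$ at $P$ is negative on $uw^t+wu^t$ and, by scaling, this holds for all non-zero
$u\in U$ and $w\in W$. By Step 2, we can fix one of $u,w$ to be a non-zero vector and let
the other range over a plane. The matrices $uw^t+wu^t$ then form a two-dimensional space of
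tangent vectors on which the Hessian is negative definite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Prop.~\ref{index}, the function $f$ on $M=\Gr_k(\RR^n)$ satisfies the assumptions of
Prop.~\ref{pass}. Hence $f^{-1}(0)=\mu^{-1}(d)$ is connected.
\end{proof}

\begin{rem}
Steps 1 and 3 are matrix versions of computations in \cite[Sects.~3 and 4]{Ki}, see also
\cite{Ma1}. Step 2 has a counterpart in \cite[Prop.~4.1]{Ma2}, where traces are taken on
all eigenspaces of $D_a$ and compared with the codimensions of the strata.
\end{rem}

\section{Two examples}\label{sec:ex}

The first example shows what goes wrong without (\ref{hyp}). The second shows that the
bound in Prop.~\ref{index} is attained.

\begin{ex}
Let $n=2$, $k=1$, and $d=(\frac12,\frac12)$, so that (\ref{hyp}) fails. On the line spanned
by $(\cos\theta,\sin\theta)$, the value of $f$ is $\frac12\cos^22\theta$. The zero level
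consists of two points. The other critical points are the two coordinate axes, where
$\dim U=\dim W=1$ and the index is $1$.
\end{ex}

\begin{ex}
Let $n=4$, $k=2$, and $d=(\frac12,\frac12,\frac12,\frac12)$, so that (\ref{hyp}) holds with
equality. For the plane $V$ spanned by $e_1$ and $e_2+e_3+e_4$, one finds
$a=(\frac12,-\frac16,-\frac16,-\frac16)$. This plane is invariant under $D_a$, so it is a
critical point, with $U=\RR e_1$ and $W=V^\perp$. Its index is exactly $2$, because
$\Gr_2(\RR^4)$ has dimension $4$ and $V$ minimizes $f$ on the surface formed by the planes
that contain $e_1$.
\end{ex}

\section{Application: real tight frames with prescribed norms}\label{sec:frames}

Consider the Stiefel manifold
$${\rm V}_k(\RR^n)=\{F\in{\rm Mat}_{k\times n}(\RR)\mid FF^t={\rm I}_k\}.$$
The columns of such an $F$ form a normalized tight frame in $\RR^k$. Let
${\mathcal F}^d_{n,k}$ be the subspace where these columns have squared norms
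$d_1,\ldots,d_n$. Its connectivity was deduced from Thm.~\ref{main} under additional
assumptions on $d$ in \cite[Sect.~6]{Ma2}, and those assumptions were removed in
\cite[Thm.~1.1]{Ma3}. Since Prop.~\ref{pass} applies to any compact connected manifold, the
latter result follows at once.

\begin{cor}
If $d\in\Delta_{n,k}$ satisfies (\ref{hyp}), then ${\mathcal F}^d_{n,k}$ is path connected.
\end{cor}

\begin{proof}
The manifold ${\rm V}_k(\RR^n)$ is compact, and it is connected because $k<n$. The map
$\pi:{\rm V}_k(\RR^n)\to\Gr_k(\RR^n)$, $\pi(F)=F^tF$, is a submersion, and
${\mathcal F}^d_{n,k}$ is the zero level of $f\circ\pi$. If $F$ is a critical point of
$f\circ\pi$, then $\pi(F)$ is a critical point of $f$. The Hessian at $F$ is the pull-back
of the Hessian at $\pi(F)$ by a surjective linear map, so the two have the same index. By
Propositions \ref{index} and \ref{pass}, ${\mathcal F}^d_{n,k}$ is connected. Finally, a
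connected real algebraic set is path connected, see \cite[Sects.~2.4 and 2.5]{BCR}.
\end{proof}

\end{document}
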